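\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\O{\mathcal{O}}
\def\T{\mathcal{T}}
\def\Y{\mathcal{Y}}
\def\g{\mathfrak{g}}
\def\bb{\mathfrak{b}}
\def\jj{\mathfrak{j}}
\def\mm{\mathfrak{m}}
\def\nn{\mathfrak{n}}
\def\affine{\mathbf{A}}
\def\eps{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Jet Schemes of Commuting Matrices of Size at Most Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the varieties of pairs of commuting $n\times n$ matrices over the rings $F[t]/(t^k)$, where $F$ is algebraically closed of characteristic zero. These varieties underlie the jet schemes of the classical commuting scheme, and they arise in the problem of approximating commuting triples by diagonalizable ones. They were known to be irreducible for every $k$ only when $n\le 3$. We show that they are irreducible for every $k$ when $n\le 6$. It follows that a commuting triple is a limit of simultaneously diagonalizable triples if one of its members has, for each eigenvalue, at most six Jordan blocks, all of one size. We also observe that the varieties are reducible when $n\ge 11$ and $k\ge 3$.
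\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic zero. By a theorem of Motzkin and Taussky \cite{MT} and of Gerstenhaber \cite{G}, the pairs of commuting $n\times n$ matrices over $F$ form an irreducible variety of dimension $n^2+n$. Much less is understood when the entries are taken from the ring $R_k=F[t]/(t^k)$. We will write
$$
\C_{n,k}=\{(X,Y)\in M_n(R_k)^2 : XY=YX\},
$$
and regard this set as a closed subvariety of $\affine_F^{2kn^2}$. It is the variety underlying the $(k-1)$-th jet scheme of the commuting scheme. The pairs for which $Y(0)$ has $n$ distinct eigenvalues form an irreducible open set of dimension $k(n^2+n)$, whose closure we call the \textit{principal component}. The problem is to decide whether there are any other components.

This problem comes from the study of commuting triples. The variety of commuting triples of $N\times N$ matrices is irreducible for $N\le 10$ and reducible for $N\ge 29$ (see \cite{Si}, \cite{HO}, and the account in \cite{JS}), and a standard way to investigate it is to fix one of the three matrices and to vary the other two in its centralizer. When the fixed matrix is nilpotent, with $n$ Jordan blocks of size $k$, this centralizer is $M_n(R_k)$. Neubauer and Sethuraman \cite{NS} showed that $\C_{2,k}$ is irreducible for all $k$. Sethuraman and \v{S}ivic \cite{SS} took up the question for general $n$. They showed that $\C_{3,k}$ is irreducible for all $k$, and that for $k\ge2$ the variety $\C_{n,k}$ is reducible once $n$ reaches a bound that equals $29$ for $k=2$ and grows with $k$. As far as we know, the question has remained open already for $n=4$.

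It may help to say where the difficulty lies. For a local complete intersection, no component of a jet scheme has less than the expected dimension, so irreducibility follows from an upper bound on the dimension of the jets through the singular locus. This is the starting point of Musta\c{t}\u{a}'s theorem \cite{M}. The commuting scheme has recently been shown to be normal and Cohen--Macaulay \cite{SY}, but it is not a local complete intersection, and an upper bound by itself does not exclude small components. In \cite{SS} these are excluded for $n=3$ by perturbing the matrices directly.

We show here that $\C_{n,k}$ is irreducible for all $k$ when $n=4$, $5$ and $6$; the proof covers the smaller sizes as well. We first show that the component through a general pair $(X,Y)$ can fall short of the principal component in dimension only by as much as the algebra $R_k[X,Y]$ falls short of dimension $kn$. We then show that for $n\le 6$ a nonprincipal component would have to fall short by more. The second step rests on two inequalities for valuations, neither of which involves $k$. One concerns the centralizer of a generic matrix, and the other concerns $n$ points in the plane. At the end we add a short dimension count, which shows that $\C_{n,k}$ is reducible for $n\ge 11$ and $k\ge3$. The question of whether all the jet schemes are irreducible is thus left open for $7\le n\le 10$, and only for these sizes.

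We fix some notation. We will write $\g$ for $M_n(F)$, and $\T$ for the affine variety of $n$-tuples $(P_1,\dots,P_n)$ of orthogonal idempotents of rank one in $\g$. This is the quotient of $GL_n$ by the diagonal torus. We write $K$ for its function field and $\omega$ for an invariant volume form on it. For variables $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$, we put $dx=dx_1\wedge\dots\wedge dx_n$, similarly for $dy$, and $\Delta=\prod_{i<j}(y_i-y_j)$. Finally, $J_n$ will be the ideal of $F[x,y]$ generated by the determinants $\det(f_j(x_i,y_i))$, where $f_1,\dots,f_n$ are polynomials in two variables.

Several of our tools are borrowed. The passage from jets to valuations is due to Ein, Lazarsfeld and Musta\c{t}\u{a} \cite{ELM}. Twisting a valuation by a one-parameter group is a familiar device in the theory of K-stability, and the use of homogeneity on slices to nilpotent orbits goes back to Harish-Chandra. We also note that Scala \cite{Sc} has studied the singularities of the ideal $J_n$ in connection with the isospectral Hilbert scheme. We need an explicit constant, and we prove the required estimate directly.

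\section{A Lower Bound for the Components}

Among the $kn^2$ equations that define $\C_{n,k}$ there are linear relations coming from traces. We show in this section that these relations allow us to discard some of the equations near any given point.

\begin{Proposition}\label{lower}
Every component of $\C_{n,k}$ through a point $(X_0,Y_0)$ has dimension at least $kn^2+\dim_F R_k[X_0,Y_0]$.
\end{Proposition}

\begin{proof}
For $U,V\in M_n(R_k)$, let $\langle U,V\rangle$ be the coefficient of $t^{k-1}$ in $\tr(UV)$. This is a nondegenerate $F$-bilinear form. For any $X$ and $Y$, commuting or not, and any $\beta\in F$, we have $[X,Y]=[X+\beta Y,Y]$. Hence
$$
\langle\, t^i(X+\beta Y)^j,\ [X,Y]\,\rangle=0\qquad(i,j\ge0).
$$
Since $F$ has characteristic zero, the matrices $t^i(X_0+\beta Y_0)^j$ span $R_k[X_0,Y_0]$. Choose a basis from among them, say of $\rho$ elements. The corresponding matrices $t^i(X+\beta Y)^j$ stay independent on a neighborhood of $(X_0,Y_0)$ in $\affine^{2kn^2}$. On this neighborhood their orthogonal complements form a vector bundle of rank $kn^2-\rho$, and $[X,Y]$ is a section of this bundle. So $\C_{n,k}$ is defined near $(X_0,Y_0)$ by $kn^2-\rho$ equations, and Krull's theorem gives the result.
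\end{proof}

\section{The Reduction to Valuations}

In this section we show that a nonprincipal component of $\C_{n,k}$, for any $k$, gives rise to a valuation satisfying a certain inequality. We begin by collecting the facts about valuations that we will use.

By a \textit{valuation} of a finitely generated field $L$ over $F$ we will mean either the trivial valuation or a valuation $v=a\ord_E$, where $a$ is a positive rational number and $E$ is a prime divisor on a smooth model of $L$. We write $\O_v$ for the valuation ring. For a nonzero differential form $\eta$ of top degree, the \textit{log discrepancy} is
$$
A_\eta(v)=a(1+\ord_E\eta),
$$
and $A_\eta(v)=0$ if $v$ is trivial. Thus $A_{f\eta}(v)=A_\eta(v)+v(f)$. If $v$ has a center on a smooth model $S$, we write $A_S(v)$ for $A_\eta(v)$, where $\eta$ generates the canonical sheaf at the center. The following facts are standard (see \cite{BHJ} and \cite[Chapter 2]{Ko}).
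\begin{itemize}
\item[(V1)] Valuations in this sense restrict to valuations of subfields and extend to valuations of finite extensions. The number $A_\eta(v)$ does not change under a finite extension.
\item[(V2)] If $z_1,\dots,z_r$ is a regular system of parameters at the center of $v$ on $S$, then $A_S(v)\ge\sum v(z_i)$. In particular, $A_S(v)>0$ unless $v$ is trivial.
\item[(V3)] If a valuation $v$ of $F(S_1\times S_2)$ restricts to $v_i$ on $F(S_i)$, then $A_{\eta_1\wedge\eta_2}(v)\ge A_{\eta_1}(v_1)+A_{\eta_2}(v_2)$. (This is (V2) on a product of models on which the nontrivial $v_i$ are given by divisors.)
\item[(V4)] For rational $\eps\ge0$, the formula $\tilde v(\sum f_iu^i)=\min(v(f_i)+i\eps)$ defines a valuation of $L(u)$, and $A_{\eta\wedge du/u}(\tilde v)=A_\eta(v)$. For $\eps=0$ this is the \textit{Gauss extension} of $v$.
\end{itemize}
We also need one fact about jets, from \cite{ELM} and \cite{FEI}.
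\begin{itemize}
\item[(V5)] Let $\Y\subset M_n(R_k)$ be closed and irreducible, and let $\tilde Y\in M_n(\kappa[[t]])$ be the generic point of its preimage in the arc space of $\g$. Then $v(f)=\ord_tf(\tilde Y)$ is a valuation of $F(\g)$, and $A_\g(v)\le \operatorname{codim}\Y$.
\end{itemize}

Now let $\O$ be the ring of a discrete (or trivial) valuation $v$, and let $Y\in M_n(\O)$ have distinct eigenvalues $y_1,\dots,y_n$ in an extension of the fraction field. The centralizer $B$ of $Y$ in $M_n(\O)$ is a commutative algebra, and is a direct summand of rank $n$. For a basis $b_1,\dots,b_n$ of $B$, put
$$
\delta=\tfrac12\,v(\det(\tr b_ib_j)).
$$
A basis of $B$ remains a basis of the centralizer when the valuation is extended to a larger field. Over a field containing the eigenvalues we may write $Y=\sum y_iP_i$ and $b_j=\sum b_{ij}P_i$, where the $P_i$ are the spectral idempotents. The $b_{ij}$ are integral, and $\delta=v(\det(b_{ij}))$. So $\delta\ge0$, with equality exactly when all the $P_i$ are integral.

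\begin{Lemma}\label{smith}
If $\O=\kappa[[t]]$ and $v=\ord_t$, then the nonzero elementary divisors $t^{e_i}$ of $\ad Y$ on $M_n(\O)$ satisfy $\sum e_i=2v(\Delta)-2\delta$. The centralizer of $Y$ in $M_n(\O/t^k)$ has dimension $kn+\sum\min(k,e_i)$ over $\kappa$.
\end{Lemma}

\begin{proof}
Write $M=M_n(\O)$, and let $B^\perp$ be the orthogonal complement of $B$ for the trace form. The cokernel of $\ad Y\colon M/B\to B^\perp$ has length $\sum e_i$. The cokernel of the natural map $B^\perp\to M/B$ is $M/(B\oplus B^\perp)\cong B^*/B$, which has length $2\delta$. The composite is $\ad Y$ acting on $B^\perp$, whose determinant is $\pm\Delta^2$. This gives the first assertion, and the second follows from the Smith normal form.
\end{proof}

Note that $B$ and $\delta$ depend only on the $P_i$. So every valuation $v$ of a field containing $K$ has an algebra $B_v$, made up of the integral matrices of the form $\sum a_iP_i$, and a number $\delta(v)$, which depends only on the restriction of $v$ to $K$.

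\begin{Lemma}\label{generic}
Let $v$ be a valuation of a field $L\supset K$, and let $v'$ be an extension of $v$ to $L(x)$ for which the matrix $\sum x_iP_i$ is integral. Then
$$
A_{\eta\wedge dx}(v')\ge A_\eta(v)+\delta(v).
$$
Equality holds if $\sum x_iP_i=\sum u_jb_j$, for a basis $b_j$ of $B_v$, and $v'$ is the Gauss extension in the variables $u_j$.
\end{Lemma}

\begin{proof}
In any case we may write $\sum x_iP_i=\sum u_jb_j$ with $v'(u_j)\ge0$. Then $L(x)=L(u)$ and $\eta\wedge dx=\det(b_{ij})\,\eta\wedge du$. Now apply (V3) and (V2) for the inequality, and (V4) for the equality.
\end{proof}

We will call the extension that gives equality the \textit{generic extension} of $v$.

Setting the generic matrix equal to $Y=\sum y_iP_i$ makes $K(y)$ a finite extension of $F(\g)$. Up to a constant, the volume form of $\g$ becomes $\Delta^2\,\omega\wedge dy$, as in Weyl's integration formula. For a valuation $v$ of $K(y)$ with a center on $\g$, we therefore have
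\begin{equation}\label{weyl}
A_\g(v)=A_{\omega\wedge dy}(v)+2v(\Delta).
\end{equation}
We can now carry out the reduction.

\begin{Theorem}\label{reduction}
Suppose that $\C_{n,k}$ is reducible. Then there is a valuation $v'$ of $K(x,y)$ for which $\sum x_iP_i$ and $\sum y_iP_i$ are integral, $v'(\Delta)>0$, and
$$
A_{\omega\wedge dx\wedge dy}(v')+2\delta(v')\le v'(J_n).
$$
\end{Theorem}

\begin{proof}
Let $Z$ be a nonprincipal component, and let $\Y$ be the closure of its image under $(X,Y)\mapsto Y$. Over a dense open subset of $\Y$ the centralizers form a vector bundle. The closure of this bundle is irreducible and contains $Z$, so it equals $Z$. Take $\tilde Y$ and $v$ as in (V5), extend $v$ to $K(y)$, and put $\delta=\delta(v)$. Since $Z$ is not principal, $v(\Delta)>0$. By (V5), Lemma \ref{smith} and (\ref{weyl}),
\begin{equation}\label{upper}
\dim Z\le kn^2+kn-A_{\omega\wedge dy}(v)-2\delta.
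\end{equation}

Let $v'$ be the generic extension of $v$ to $K(x,y)$. In defining it we may use a basis $b_j$ with entries in $F(\g)$. Then $X=\sum u_jb_j$ may be viewed as a matrix over $\O=\kappa(u)[[t]]$, and $v'$ agrees with $\ord_t$ on $F(\g)(u)$. Let $B$ be the centralizer of $\tilde Y$ in $M_n(\O)$. The determinant of $n$ elements $f_j(X,\tilde Y)$ with respect to the basis $b_j$ is $\det(f_j(x_i,y_i))/\det(b_{ij})$. Hence $\O[X,\tilde Y]$ has colength $v'(J_n)-\delta$ in $B$.

Since $B/t^kB$ embeds in $M_n(\O/t^k)$, the reductions of $X$ and $\tilde Y$ modulo $t^k$ generate an algebra over $\O/t^k$ of dimension at least $kn-v'(J_n)+\delta$. They also form a $\kappa(u)$-point of $Z$. The dimension of the algebra is lower semicontinuous, so the same bound holds at a general closed point of $Z$, and Proposition \ref{lower} gives
$$
\dim Z\ge kn^2+kn-v'(J_n)+\delta.
$$
Comparing with (\ref{upper}), we find $A_{\omega\wedge dy}(v)+3\delta\le v'(J_n)$. By Lemma \ref{generic} this is the inequality we want.
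\end{proof}

In each of the next two sections we will take a valuation for which some inequality is sharp, and move it slightly with the following lemma.

\begin{Lemma}\label{flow}
Let $S$ be a smooth affine variety whose coordinate ring is graded by the integers, and which has a nowhere vanishing volume form that is homogeneous of degree $a$. Let $v$ have a center on $S$, and suppose that $v(f)>0$ for all homogeneous $f$ of positive degree. Then for all small rational $\eps>0$ there is a valuation $v_\eps$ with a center on $S$ such that
$$
A_S(v_\eps)\le A_S(v)-\eps a,\qquad v_\eps(f)=v(f)-\eps\deg f
$$
for all homogeneous $f$.
\end{Lemma}

\begin{proof}
Let $\eta$ be the volume form, and let $\tilde v$ be as in (V4). Let $\sigma$ be the automorphism of $F(S)(u)$ that fixes $u$ and sends each homogeneous $f$ to $u^{-\deg f}f$. We take for $v_\eps$ the restriction of $\tilde v\circ\sigma$ to $F(S)$. It has the stated values. For small $\eps$ these are nonnegative on a finite set of homogeneous generators, so $v_\eps$ has a center on $S$. Every valuation of $F(u)$ has $A_{du/u}\ge0$, so (V3) and (V4) give
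$$
A_\eta(v_\eps)\le A_{\eta\wedge du/u}(\tilde v\circ\sigma)=A_{u^{-a}\eta\wedge du/u}(\tilde v)=A_\eta(v)-\eps a,
$$
as required.
\end{proof}

\section{The Centralizer of the Generic Matrix}

We prove here our first inequality, which bounds the poles of the form $\omega$ in terms of $\delta$.

We recall some facts about a nilpotent matrix $e\ne0$ (see \cite{CM}). Complete it to an $\mathfrak{sl}_2$-triple $(e,h,f)$, and grade $\g$ by the eigenvalues of $\ad h$, which we call \textit{weights}. The weight of $e$ is $2$. Let $O_e$ be the conjugacy class of $e$ and $\g_e$ its centralizer. The weights of $\g_e$ are nonnegative, their sum is $\dim O_e$, and $\g_e\cap[\g,e]$ is the part of positive weight. If $V_i$ and $V_j$ are Jordan blocks of sizes $i$ and $j$, the maps $V_i\to V_j$ commuting with $e$ have a basis with weights $|i-j|,|i-j|+2,\dots,i+j-2$, and multiplication by $e$ takes each basis element to the next and kills the last.

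For a subspace $\bb\subset\g$, let $\gr\bb$ be the span of the components of lowest weight of its elements, and let $q(\bb)$ be the sum of the weights of $\gr\bb$. This is the lowest weight occurring in the Pl\"ucker vector of $\bb$.

\begin{Lemma}\label{weights}
Let $n\le6$, and let $\bb=F\cdot1\oplus\nn$ be a commutative subalgebra of $\g$ of dimension $n$, where $e\in\nn\subset\overline{O_e}$. Then
$$
\dim O_e-2n+2\le\tfrac76\,q(\bb).
$$
\end{Lemma}

\begin{proof}
The linear space $\nn$ lies in the tangent space $[\g,e]$ to $\overline{O_e}$ at $e$. It also lies in $\g_e$, so all weights of $\gr\nn$ are positive. Let $p$ be the size of the largest Jordan block of $e$. The commutative algebra $\gr\nn$ contains $e,\dots,e^{p-1}$, and hence
$$
q(\bb)\ge p(p-1)+(n-p).
$$
Leave aside for the moment the Jordan types $(2,2,2)$, $(3,3)$ and $(3,2,1)$. For the remaining types, each entry of the following table gives the largest value of $\dim O_e-2n+2$, followed by this lower bound for $q(\bb)$. (Recall that $n^2-\dim O_e$ is the sum of the squares of the parts of the conjugate partition.)
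$$
\begin{array}{c|ccccc}
 &p=2&p=3&p=4&p=5&p=6\\ \hline
n=2&0,\ 2\\
n=3&0,\ 3&2,\ 6\\
n=4&2,\ 4&4,\ 7&6,\ 12\\
n=5&4,\ 5&8,\ 8&10,\ 13&12,\ 20\\
n=6&6,\ 6&8,\ 9&16,\ 14&18,\ 21&20,\ 30
\end{array}
$$
In no case does the ratio exceed $7/6$.

For the types $(2,2,2)$ and $(3,3)$, the left side is $8$ and $14$ respectively. All weights are even for these types, so $q(\bb)\ge p(p-1)+2(n-p)$, which is $10$ and $12$ respectively.

For the type $(3,2,1)$ the left side is $12$, and it is enough to show that $q(\bb)\ge11$. If at most one of the five weights of $\gr\nn$ equals $1$, then $q(\bb)\ge1+2+2+2+4$. Suppose that at least two of them equal $1$. The elements of $\g_e$ of weight $1$ killed by $e$ form a plane, spanned by maps $V_2\to V_1$ and $V_1\to V_2$, and these two maps do not commute. So $\gr\nn$ contains an element $z$ of weight $1$ with $ez\ne0$. The five weights are then $1,1,2,3,4$, and their sum is $11$.
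\end{proof}

\begin{Theorem}\label{first}
If $n\le6$, every valuation $w$ of $K$ satisfies
$$
A_\omega(w)+\tfrac{13}{6}\,\delta(w)\ge0.
$$
\end{Theorem}

\begin{proof}
We first restate the inequality on $\g$. Let $\jj$ be the ideal generated by the coordinates of $1\wedge Y\wedge\dots\wedge Y^{n-1}\in\bigwedge^n\g$. This wedge product is $\pm\Delta/\det(b_{ij})$ times the primitive vector $b_1\wedge\dots\wedge b_n$. So for $v$ with a center on $\g$ we have $\delta(v)=v(\Delta)-v(\jj)$. Put
$$
\Phi_c(v)=A_\g(v)-2v(\Delta)+c\,\delta(v).
$$
Extend $v$ to $K(y)$, and let $w$ be its restriction to $K$. By (\ref{weyl}) and Lemma \ref{generic},
\begin{equation}\label{phi}
\Phi_c(v)\ge A_\omega(w)+(1+c)\,\delta(w),
\end{equation}
with equality when $v$ is the generic extension of $w$. It therefore suffices to show that $\Phi_{7/6}(v)\ge0$ for all $v$ with a center on $\g$. We use induction on $n$, the case $n=1$ being trivial, and we suppose that the assertion fails for $n$.

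Take a log resolution of the ideal $\Delta^2\jj$, and let $E_i$ be the components of the resulting normal crossing divisor, including all exceptional divisors. By (V2),
$$
\Phi_c(v)\ge\sum_i v(E_i)\,\Phi_c(\ord_{E_i}),
$$
and the inequality is strict unless the center of $v$ on the resolution is a component of an intersection of some of the $E_i$. If $\delta(\ord_{E_i})=0$, then the corresponding $w$ has a center on $\T$, and $\Phi_c(\ord_{E_i})\ge0$ by (\ref{phi}). It follows that there is a least $c$ for which $\Phi_c\ge0$ on all valuations, that $c>7/6$, and that $\Phi_c(v)=0$ for some $v$ with $\delta(v)>0$. By (\ref{phi}) we may take $v$ to be the generic extension of a valuation $w$ of $K$.

Let $W\subset\g$ be the closure of the center of $v$. Only finitely many subvarieties arise in this way from valuations with $\Phi_c=0$. They are permuted by conjugations and by the addition of scalars, and these operations form a connected group. So $W$ is stable under them.

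We claim that every matrix in $W$ has only one eigenvalue. If not, $W$ contains a block diagonal matrix whose two blocks have no common eigenvalue. At this matrix the map
$$
(U,Y_1,Y_2)\mapsto(1+U)(Y_1\oplus Y_2)(1+U)^{-1},
$$
where $U$ runs over the off-diagonal blocks, is \'etale. Lift $v$ to a valuation centered where the map is \'etale and the spectra of $Y_1$ and $Y_2$ are disjoint, and let $v_1$ and $v_2$ be its restrictions to the two blocks. Both $v(\Delta)$ and $\delta(v)$ are the sums of the corresponding numbers for $v_1$ and $v_2$. By (V3) and induction, $\Phi_{7/6}(v)\ge\Phi_{7/6}(v_1)+\Phi_{7/6}(v_2)\ge0$. But $\Phi_{7/6}(v)=(7/6-c)\delta(v)<0$, which proves the claim. As there are only finitely many nilpotent classes, $W=F\cdot1+\overline{O_e}$ for some nilpotent $e$.

Since $v$ is a generic extension, the residue of $Y$ is the generic element of the reduction of $B_w$. Hence the whole reduction of $B_v$, taken over an algebraic closure of the residue field, lies in $W$. In particular $e\neq0$.

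Next we pass to the slice $S=e+(\g_f\cap\mathfrak{sl}_n)$. Let $U$ run over a linear complement to $\g_e$, and $z$ over $F$. The map
$$
(U,z,s)\mapsto z+(1+U)s(1+U)^{-1}\qquad(s\in S)
$$
is \'etale at $(0,0,e)$, and it maps the locus $s=e$ dominantly to $W$. Lift $v$ to a valuation centered at the generic point of this locus, and let $v_S$ be its restriction to $F(S)$. Define $\Phi_c$ on $S$ by the same formula as before, with $A_S$ in place of $A_\g$. Then $v_S$ is centered at $e$, and $\Phi_c(v_S)\le0$ by (V3). On the other hand, every valuation of $F(S)$ centered at $e$ has $\Phi_c\ge0$, as we see by taking its Gauss extension in $U$ and $z$. Let $\bb$ be the reduction of the centralizer of $s$ in $M_n(\O_{v_S})$. It is conjugate to the reduction of $B_v$, so over an algebraically closed extension of $F$ it satisfies the hypotheses of Lemma \ref{weights}.

Finally, grade the coordinate ring of $S$ by the action $s\mapsto u^2u^{-h}su^{h}$ of the multiplicative group. A coordinate along a vector of weight $-m$ has degree $m+2>0$. The volume form of $S$ thus has degree
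$$
\dim O_e+2\dim\g_e-2=2n^2-\dim O_e-2.
$$
The function $\Delta^2$ has degree $2n(n-1)$. The generator of $\jj$ belonging to a vector of weight $m$ in $\bigwedge^n\g$ has degree $n(n-1)-m$, and the generators on which $v_S$ is smallest are those for which the Pl\"ucker coordinate of $\bb$ is nonzero. Apply Lemma \ref{flow} to $v_S$. For small $\eps$, the valuation $v_\eps$ is still centered at $e$, and
$$
v_\eps(\jj)=v_S(\jj)-\eps\,(n(n-1)-q(\bb)),\qquad\delta(v_\eps)=\delta(v_S)-\eps\, q(\bb).
$$
Therefore
$$
0\le\Phi_c(v_\eps)\le\eps\,(\dim O_e-2n+2-c\,q(\bb)).
$$
Since $c>7/6$ and $q(\bb)>0$, this contradicts Lemma \ref{weights}.
\end{proof}

\section{Points in the Plane}

Our second inequality involves only the eigenvalues $(x_i,y_i)$, which we regard as $n$ points of a plane with coordinate ring $R=F[\xi,\zeta]$. We write $\mm=(\xi,\zeta)$.

We will work on the Hilbert scheme $H$ of ideals of colength $n$ in $R$. It is smooth, and is proper and birational over the symmetric power of the plane \cite{Fo}. The form $dx\wedge dy$ descends to a nowhere vanishing volume form on $H$ \cite{Be}. If $M$ is a set of $n$ monomials closed under division, the ideals $I$ for which $M$ is a basis of $R/I$ form an affine open set $U_M$. Its coordinate ring is generated by the coefficients $c_{\mu\nu}$ in the congruences $\mu\equiv\sum_{\nu\in M}c_{\mu\nu}\nu \pmod I$, where $\mu$ is any monomial \cite{Ha}.

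Let $\D\subset H$ be the divisor defined by the discriminant of the trace form of $R/I$. On $U_M$ its equation is $\Delta_M^2$, where $\Delta_M=\det(\nu(x_i,y_i))_{\nu\in M,\,i}$. A valuation $v$ with a center on $\affine^{2n}$ has a center on some $U_M$, and then every generator of $J_n$ is an $\O_v$-multiple of $\Delta_M$. Thus
$$
A_{dx\wedge dy}(v)=A_H(v),\qquad v(J_n)=\tfrac12\,v(\D).
$$

\begin{Theorem}\label{second}
If $n\le6$, every valuation $v$ of $F(x,y)$ with a center on $\affine^{2n}$ satisfies
$$
A_{dx\wedge dy}(v)\ge\tfrac{10}{9}\,v(J_n).
$$
\end{Theorem}

\begin{proof}
Again we use induction on $n$, and there is nothing to prove for $n=1$. Let $l$ be the largest number with $A_H(v)\ge\frac l2v(\D)$ for all $v$ centered on $H$, and suppose that $l<10/9$. Let $N$ be the union of the closures of the centers of the nontrivial valuations for which equality holds. By resolution of singularities, $N$ is closed and nonempty. It is stable under all automorphisms of the plane.

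Suppose that at the center of a valuation the $n$ points fall into two nonempty groups with no point in common. By the Chinese remainder theorem, $v(J_n)$ is then the sum of the corresponding numbers for the two groups, and the inequality of the theorem holds by (V3) and induction. It follows that every ideal in $N$ is supported at a single point.

For $I$ supported at the origin, put
$$
d(I)=\sum_{j\ge1}\dim\,(\mm^j+I)/I.
$$
Choose such an ideal $I_0\in N$ with $d=d(I_0)$ as large as possible. The ideal of its forms of lowest degree is a limit of dilations of $I_0$ and has the same value of $d$, so we may assume that $I_0$ is homogeneous. If $(h_0,h_1,\dots)$ is the Hilbert function of $R/I_0$, then $d=\sum jh_j$. Choose $M$ with $I_0\in U_M$. Dilations grade the coordinate ring of $U_M$. In this grading $c_{\mu\nu}$ has degree $\deg\mu-\deg\nu$, the function $\Delta_M^2$ has degree $2d$, and the volume form has degree $2n$.

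Let $I\in N\cap U_M$ be supported at the origin. The monomials in $M$ of degree at least $j$ are independent in $(\mm^j+I)/I$, and by the maximality of $d$ they span it, for every $j$. Hence all $c_{\mu\nu}$ of positive degree vanish at $I$, and so do all homogeneous functions of positive degree.

We now cut down to a slice. Let $T$ be the set of integers $j\ge2$ with $\xi^j\partial_\zeta I_0\not\subset I_0$. For $j\in T$, the derivation $\xi^j\partial_\zeta$ induces a vector field on $H$, of degree $j-1$, which is nonzero at $I_0$. Choose a homogeneous function $\ell_j$, necessarily of degree $1-j$, whose derivative along this field is nonzero at $I_0$. Consider the determinant of the derivatives of the functions $\sum x_i$, $\sum y_i$, $\ell_j$ along the fields $\partial_\xi$, $\partial_\zeta$, $\xi^j\partial_\zeta$. It is homogeneous of degree zero, and it is nonzero at $I_0$, where the matrix is diagonal. Invert this determinant, and let $S$ be the component through $I_0$ of the common zero set of these functions. Then $S$ is smooth and affine, with a graded coordinate ring. Contracting the volume form of $H$ with our vector fields gives a nowhere vanishing volume form on $S$ of degree
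$$
a=2n-2+\sum_{j\in T}(j-1).
$$

Let $\Gamma$ be the group of automorphisms $(\xi,\zeta)\mapsto(\xi+\alpha,\zeta+\phi(\xi))$ with $\deg\phi\le n$. It preserves $\D$, and the map $\Gamma\times S\to H$ is smooth. Log resolutions pull back under smooth maps. Hence $A_S(v)\ge\frac l2v(\D)$ for all $v$ centered on $S$, and equality holds for some $v$ whose center lies in $N\cap S$. The ideals in $N\cap S$ are supported at the origin, so Lemma \ref{flow} applies to this $v$, and gives
$$
0\le A_S(v_\eps)-\tfrac l2\,v_\eps(\D)\le\eps\,(ld-a).
$$
So $l\ge a/d$, and it remains to check that $a/d\ge10/9$.

If $h_1=1$, we may take $I_0=(\zeta,\xi^n)$. Then $T=\{2,\dots,n-1\}$ and $d=n(n-1)/2$, and $a/d=(n+2)/n$. If the Hilbert function is $(1,2,1,1,1)$, the two quadrics in $I_0$ have a common factor, and we may take $I_0=(\xi\zeta,\zeta^2,\xi^5)$. Then $T=\{2,3\}$ and $a/d=13/11$. For the other Hilbert functions of length at most six, the bound $a\ge2n-2$ is enough:
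$$
\begin{array}{c|cccccc}
h&(1,2)&(1,2,1)&(1,2,2)&(1,2,1,1)&(1,2,3)&(1,2,2,1)\\ \hline
2n-2&4&6&8&8&10&10\\
d&2&4&6&7&8&9
\end{array}
$$
In every case $l\ge10/9$, contrary to our assumption.
\end{proof}

\section{The Case of Matrices of Size at Most Six}

We now put the two inequalities together.

\begin{Theorem}\label{main}
For $n\le6$ and all $k\ge1$, the variety $\C_{n,k}$ is irreducible, of dimension $k(n^2+n)$.
\end{Theorem}

\begin{proof}
Suppose that it is reducible, and let $v'$ be the valuation given by Theorem \ref{reduction}. Let $w$ be its restriction to $K$, put $\delta=\delta(w)$, and put
$$
r=A_{\omega\wedge dx\wedge dy}(v')-A_\omega(w).
$$
Two applications of Lemma \ref{generic} give $r\ge2\delta$. The $x_i$ and $y_i$ are eigenvalues of integral matrices, so the restriction of $v'$ to $F(x,y)$ has a center on $\affine^{2n}$. It is nontrivial, because $v'(\Delta)>0$. Hence (V3) gives $r>0$ and, by Theorem \ref{second}, also $v'(J_n)\le\frac9{10}r$. Using Theorems \ref{reduction} and \ref{first}, we find
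$$
\tfrac9{10}\,r\ \ge\ v'(J_n)\ \ge\ r+A_\omega(w)+2\delta\ \ge\ r-\tfrac16\,\delta\ \ge\ \tfrac{11}{12}\,r,
$$
which is impossible.
\end{proof}

For commuting triples this has the following consequence.

\begin{Corollary}
Let $X$, $Y$ and $Z$ be commuting $N\times N$ matrices over $F$. Suppose that for each eigenvalue of $Z$ there are at most six Jordan blocks, and that these have a common size (which may depend on the eigenvalue). Then $(X,Y,Z)$ lies in the closure of the set of simultaneously diagonalizable triples. In particular, $\dim F[X,Y,Z]\le N$.
\end{Corollary}

\begin{proof}
Passing to a generalized eigenspace and subtracting a scalar, we may assume that $Z$ is multiplication by $t$ on $R_k^n$, with $n\le6$. By Theorem \ref{main} it suffices to treat the pairs for which $Y(0)$ has distinct eigenvalues. For such a pair, $X=p(Y,Z)$ for some polynomial $p$. By \cite{MT}, the pair $(Y,Z)$ is a limit of simultaneously diagonalizable pairs $(Y',Z')$, and our triple is then a limit of the triples $(p(Y',Z'),Y',Z')$. The last assertion holds because it is a closed condition.
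\end{proof}

\section{Larger Matrices}

We end by showing that Theorem \ref{main} cannot be extended beyond $n=10$. As in \cite{SS}, we exhibit a family of pairs that is too large to lie in the principal component.

\begin{Proposition}\label{large}
If $n\ge11$ and $k\ge3$, then $\C_{n,k}$ is reducible.
\end{Proposition}

\begin{proof}
Put $m=\lfloor n/2\rfloor$, $\O=F[[t]]$ and $L=\O^n$. For an $m$-dimensional subspace $V\subset F^n$, let $L'=V+tL$, and consider the matrices $Y=c+tY'$ with $c\in F$ and $Y'\in\operatorname{End}L'$. In a basis that begins with a basis of $V$, these are the matrices
$$
c+\begin{pmatrix}tY_{11}&Y_{12}\\ t^2Y_{21}&tY_{22}\end{pmatrix}
$$
with integral blocks $Y_{ij}$. Modulo $t^k$ they form a linear space of codimension $n^2-1$. A general one determines $V$, as the image of $Y(0)-c$. So as $V$ varies we obtain a family of codimension $n^2-1-m(n-m)$ in $M_n(R_k)$.

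For a general member, $Y'$ has distinct eigenvalues on $L'/tL'$. Thus $2v(\Delta)=n(n-1)$, and the centralizer of $Y'$ in $\operatorname{End}L'$ is isomorphic to $\O^n$. Multiplication by $t$ takes each of $\operatorname{End}L$ and $\operatorname{End}L'$ into the other. Hence $B\supset\O\cdot1+t\O^n$, and $\delta\le n-1$. Also, if $U\in B^\perp$, then $tU=[Y',U']$ for some $U'\in\operatorname{End}L'$, and so $t^3U=[Y,tU']$. This shows that all the exponents $e_i$ of Lemma \ref{smith} are at most $3$. By that lemma, the centralizer of $Y$ in $M_n(R_k)$ has dimension at least $kn+(n-1)(n-2)$.

The pairs lying over our family therefore form a set of dimension at least
$$
k(n^2+n)+m(n-m)-3(n-1).
$$
For $n\ge11$ this is at least the dimension of the principal component. But $Y(0)$ has a single eigenvalue on this set, so the set cannot be contained in that component.
\end{proof}

\begin{Remark}
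Proposition \ref{lower} and Theorem \ref{reduction} hold for every $n$. The hypothesis $n\le6$ enters only through the numerical checks in Lemma \ref{weights} and at the end of the proof of Theorem \ref{second}, and neither check goes through with the same constant for $n=7$. We do not know whether $\C_{n,k}$ is irreducible for all $k$ when $7\le n\le10$.
\end{Remark}

\begin{thebibliography}{BHJ}

\bibitem[Be]{Be} A. Beauville, Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle, \textit{J. Differential Geom.} \textbf{18} (1983), 755--782.

\bibitem[BHJ]{BHJ} S. Boucksom, T. Hisamoto and M. Jonsson, Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs, \textit{Ann. Inst. Fourier} \textbf{67} (2017), 743--841.

\bibitem[CM]{CM} D. Collingwood and W. McGovern, \textit{Nilpotent Orbits in Semisimple Lie Algebras}, Van Nostrand Reinhold, 1993.

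\bibitem[ELM]{ELM} L. Ein, R. Lazarsfeld and M. Musta\c{t}\u{a}, Contact loci in arc spaces, \textit{Compos. Math.} \textbf{140} (2004), 1229--1244.

\bibitem[FEI]{FEI} T. de Fernex, L. Ein and S. Ishii, Divisorial valuations via arcs, \textit{Publ. Res. Inst. Math. Sci.} \textbf{44} (2008), 425--448.

\bibitem[Fo]{Fo} J. Fogarty, Algebraic families on an algebraic surface, \textit{Amer. J. Math.} \textbf{90} (1968), 511--521.

\bibitem[G]{G} M. Gerstenhaber, On dominance and varieties of commuting matrices, \textit{Ann. of Math.} \textbf{73} (1961), 324--348.

\bibitem[Ha]{Ha} M. Haiman, $t,q$-Catalan numbers and the Hilbert scheme, \textit{Discrete Math.} \textbf{193} (1998), 201--224.

\bibitem[HO]{HO} J. Holbrook and M. Omladi\v{c}, Approximating commuting operators, \textit{Linear Algebra Appl.} \textbf{327} (2001), 131--149.

\bibitem[JS]{JS} J. Jelisiejew and K. \v{S}ivic, Components and singularities of Quot schemes and varieties of commuting matrices, arXiv:2106.13137.

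\bibitem[Ko]{Ko} J. Koll\'ar, \textit{Singularities of the Minimal Model Program}, Cambridge University Press, 2013.

\bibitem[MT]{MT} T. Motzkin and O. Taussky, Pairs of matrices with property L. II, \textit{Trans. Amer. Math. Soc.} \textbf{80} (1955), 387--401.

\bibitem[M]{M} M. Musta\c{t}\u{a}, Jet schemes of locally complete intersection canonical singularities, \textit{Invent. Math.} \textbf{145} (2001), 397--424.

\bibitem[NS]{NS} M. Neubauer and B.A. Sethuraman, Commuting pairs in the centralizers of $2$-regular matrices, \textit{J. Algebra} \textbf{214} (1999), 174--181.

\bibitem[Sc]{Sc} L. Scala, Singularities of the isospectral Hilbert scheme, arXiv preprint, 2015.

\bibitem[SY]{SY} J. Sempliner and X. Yang, On the normality of the commuting scheme, arXiv:2609.27360.

\bibitem[SS]{SS} B.A. Sethuraman and K. \v{S}ivic, Jet schemes of the commuting matrix pairs scheme, \textit{Proc. Amer. Math. Soc.} \textbf{137} (2009), 3953--3967.

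\bibitem[Si]{Si} K. \v{S}ivic, On varieties of commuting triples III, \textit{Linear Algebra Appl.} \textbf{437} (2012), 393--460.

\end{thebibliography}

\end{document}
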